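\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Samp}{\operatorname{Samp}}
\newcommand{\hmin}{H_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Matrix Samplers and Quantum-Proof Extractors\\ by Repeated Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Wu recently constructed strong $D$-dimensional matrix samplers on
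$\bits^m$, with accuracy $\eps$ and failure probability $\delta\le\eps$, that use
\[
 m+O_\alpha(\log(D/\delta))\text{ random bits and }
 O_\alpha\bigl(\eps^{-2-\alpha}\log^{1+\alpha}(D/\delta)\bigr)\text{ samples}
\]
for any fixed $\alpha>0$. We give a short proof of their theorem with the same
parameters. The key step is that pairwise independent neighbors in an expander
nearly double the entropy deficiency that a quantum-proof extractor tolerates.
Alternating this step with subsampling gives the sampler. The argument uses no
weak designs, entropy sampling, smooth entropies or lifting theorems. It also
reproves both of their extractor theorems in full.
\end{abstract}

\section{Introduction}
A sampler turns one short random string into a list of points on which every
bounded function has roughly its true average. For matrix-valued functions, the
aim is to pay only logarithmically for the dimension, both in random bits and in
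samples.

\paragraph{Matrix samplers.}
Below, $\norm\cdot$ is the operator norm, $\E$ is a uniform average, and
logarithms are binary.

\begin{definition}[Matrix samplers~\cite{XZ25}]
A map $\Samp:\bits^r\times[t]\to\bits^m$ is a \emph{strong $D$-dimensional
$(\delta,\eps)$ matrix sampler} if
\[
 \Pr_{x\in\bits^r}\Bigl[\bigl\lVert
 \E_{i\in[t]}\bigl(f_i(\Samp(x,i))-\E f_i\bigr)\bigr\rVert>\eps\Bigr]\le\delta
\]
for all $f_1,\dots,f_t:\bits^m\to\mathbb C^{D\times D}$ whose values have norm at
most one. An \emph{ordinary} sampler need only handle $f_1=\dots=f_t$.
\end{definition}

Independent points~\cite{AW02} and expander walks~\cite{GLSS18} need only
$O(\eps^{-2}\log(D/\delta))$ samples, but they spend fresh randomness on each
one. Xun and Zuckerman~\cite{XZ25} came within a $\log\log D$ factor of the
optimal randomness overhead while keeping nearly this many samples. Cheng and
Wu~\cite{CW26} removed that factor by passing to quantum-proof extractors.

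\paragraph{Quantum-proof extractors.}
Let $X$ be an $n$-bit string correlated with a finite-dimensional quantum
register $E$. If $p$ is the best probability of guessing $X$ from a measurement
of $E$, then $\hmin(X\mid E)=\log(1/p)$. We call $n-\hmin(X\mid E)$ the
\emph{deficiency} of the source.

\begin{definition}[Quantum-proof extractors~\cite{DPVR12}]
A map $F:\bits^n\times\bits^d\to\bits^m$ is a \emph{strong quantum-proof
$(k,\eta)$ extractor} if, whenever $\hmin(X\mid E)\ge k$, the state of
$(F(X,Y),Y,E)$ is within trace distance $\eta$ of the state of $(U,Y,E)$. Here
the seed $Y$ and the $m$-bit string $U$ are uniform and independent of everything
else. For a \emph{weak} extractor, $Y$ is omitted from both states.
\end{definition}

A classical extractor can fail against quantum side
information~\cite{GKKRW08}, so each component of a construction needs its own
security proof. Cheng and Wu first adapt the weak-design extractor
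of~\cite{RRV02}. They shorten its seed using quantum entropy
sampling~\cite{KR11} and hashing~\cite{TSSR11}. They then feed its output to the
extractor of~\cite{GW97}, made quantum-proof by a lifting theorem~\cite{BFS17},
and finally they subsample the seeds. We know of no other proof of their sampler
theorem. We show that one elementary lemma can replace everything before the
subsampling.

\subsection{Our Results}
The three theorems below are due to Cheng and Wu~\cite{CW26}. Our contribution is
their proofs. A map is \emph{explicit} if one value of it can be computed in time
polynomial in its input and output lengths.

\paragraph{Strong matrix samplers.} This is the main theorem.

\begin{theorem}\label{thm:sampler}
Fix $\alpha>0$. Let $m,D\ge1$ and $0<\delta\le\eps\le1/2$, and put
$\Lambda=\log(2D/\delta)$. There is an explicit strong $D$-dimensional
$(\delta,\eps)$ matrix sampler $\Samp:\bits^r\times[t]\to\bits^m$ with
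\[
 r=m+O_\alpha(\Lambda),\qquad
 t=O_\alpha\Bigl(\frac{\Lambda^{1+\alpha}\eps^{-2-\alpha}}{\log(\Lambda/\eps)}\Bigr).
\]
In particular, each sample takes time polynomial in $m+\Lambda$.
\end{theorem}

\paragraph{Extractors for small deficiency.}
The construction behind Theorem~\ref{thm:sampler} also gives the following
result, in which $\log a$ stands for $\log\max\{2,a\}$.

\begin{theorem}\label{thm:deficiency}
Fix $\alpha>0$. For all $n\ge1$, $0\le a\le n$ and $0<\eta\le1/2$, there is an
explicit strong quantum-proof $(n-a,\eta)$ extractor
$\bits^n\times\bits^d\to\bits^m$ with
\[
 d\le(1+\alpha)\log a+(2+\alpha)\log(1/\eta)+O_\alpha(1),\qquad
 m\ge n-O_\alpha(a+\log(1/\eta)).
\]
\end{theorem}

\paragraph{Extractors for constant entropy rate.}
In~\cite{CW26}, both results above depend on the next theorem. Here neither does.
We prove it separately in Section~\ref{sec:rate}, from the same key lemma.

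\begin{theorem}\label{thm:rate}
For each $0<\mu<1$ there is $c_\mu>0$ with the following property. If
$0<\eta\le1/2$ and $\log(n/\eta)\le c_\mu n$, then there is an explicit strong
quantum-proof $(\mu n,\eta)$ extractor $\bits^n\times\bits^d\to\bits^m$ with
$d=O_\mu(\log(n/\eta))$ and $m=\Omega_\mu(n)$.
\end{theorem}

Beyond textbook facts, we use two results without proof: the Gabber--Galil
eigenvalue bound and the deterministic construction of binary fields.
Table~\ref{tab:compare} compares the two proofs of Theorem~\ref{thm:sampler}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Task & Cheng and Wu~\cite{CW26} & This paper\\
\midrule
Linear output & Weak designs, quantum leftover hashing & Not needed\\
Logarithmic seed & Entropy sampling, smooth entropy, hashing & Lemmas~\ref{lem:double} and~\ref{lem:sub}, iterated\\
Small output loss & Extractor of~\cite{GW97}, lifting theorem & The same iteration\\
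Final seed length & Subsampling & Unchanged (Lemma~\ref{lem:sub})\\
Passing to samplers & Correspondence & Unchanged (Lemma~\ref{lem:corr})\\
\bottomrule
\end{tabular}
\caption{Ingredients of the sampler theorem.}\label{tab:compare}
\end{table}

\subsection{Technical Overview}
\paragraph{The scalar recursion.}
Suppose that a sampler fails on a $2^{-a}$ fraction of its random strings. Run it
on $2^h$ strings that are pairwise independent up to error $2^{-2a}$. An expander
generates these from $O(a)$ extra bits. One bad string changes the average by
only $2^{-h}$, and two bad strings appear with probability at most $2^{2h-2a}$.
So the exponent $a$ nearly doubles. The number of samples has grown, but
subsampling with limited independence restores it for another $O(a)$ bits. The
costs of successive rounds form a geometric series.

\paragraph{The quantum recursion.}
For matrices, a union bound over directions would cost $\log D$ bits in every
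round. We therefore run the recursion on quantum-proof extractors, where $a$ is
the deficiency and the dimension never appears.

Two facts carry the scalar argument over. First, the set of bad strings has an
operator analogue: a function $P$ with $0\preceq P\preceq I$ and
$\norm{\E P}\le2^{-a}$ that dominates the error. Second, a source of deficiency
$a'$ gives a matrix function $g$ an expectation of at most
$(2^{a'}\norm{\E\,g\otimes\bar g})^{1/2}$. We apply this to the product
$g=P_iP_j$, which plays the role of the event that strings $i$ and $j$ are both
bad. Then
\[
 g\otimes\bar g=(P_i\otimes\bar P_i)(P_j\otimes\bar P_j).
\]
This is a function of string $i$ times a function of string $j$, so expander
mixing applies although nothing commutes.

\paragraph{Sources of the ideas.}
The closest precedent for the recursion is Guo's scalar curve
sampler~\cite{Guo13}. It alternates error reduction, by Reed--Solomon list
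recovery, with the iterated sampling of Bellare and Rompel~\cite{BR94}. Squaring
an error with correlated strings appears in~\cite{RRV99}, and combining expanders
with pairwise independence appears in~\cite{GW97}. Our subsampling step is the
quantum-proof version, from~\cite{CW26}, of a step in~\cite{XZ25}. The final
choice of its parameters and the passage to samplers also follow~\cite{CW26}.

Lemma~\ref{lem:collision} is a form of Renner's collision-entropy
argument~\cite{Ren05}, and the norm in it is Pisier's $OH$ norm~\cite{Pis96}.
Lemma~\ref{lem:bad} is an operator version of Zuckerman's bad-set
argument~\cite{Zuc97}. It is dual in spirit to smoothing~\cite{DR09}; see
also~\cite{BFS17}. A general lifting of condensers to the quantum setting was
claimed in~\cite{CCVW16}, which was later withdrawn and is not used here. What we
believe to be new is Lemma~\ref{lem:double} and the shortcuts it allows.

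\section{Preliminaries}
We write $\norm\cdot_2$ for the Frobenius norm and $\bar g$ for the entrywise
conjugate of $g$. An inequality between matrix functions holds pointwise. The
field $\F_{2^w}$ can be constructed in time polynomial in $w$~\cite{Sho90}. A
string of at most $w$ bits is read as an element of $\F_{2^w}$ by padding it with
zeros.

\paragraph{Sources.}
A source on $\bits^n$ is a family of positive semidefinite matrices $\rho_x$ with
$\sum_x\Tr\rho_x=1$. For a matrix function $g$ on $\bits^n$, put
\[
 \ev g=\sum_x\Tr(\rho_x\,g(x)).
\]
If $g$ is Hermitian, this is the mean of an observable, so
$\ev g^{2\ell}\le\ev{g^{2\ell}}$ by Jensen's inequality.

The guessing probability is the maximum of $\ev Q$ over $Q\succeq0$ with
$\sum_xQ(x)\preceq I$. By rescaling, the deficiency is at most $a$ if and only if
\begin{equation}\label{eq:def}
 \ev Q\le2^a\norm{\E Q}\qquad\text{for every }Q\succeq0.
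\end{equation}
Taking $Q$ to ignore some bits of $x$ shows that discarding source bits does not
increase the deficiency.

\paragraph{Tests.}
A \emph{test} for $F:\bits^n\times\bits^d\to\bits^m$ is a family of matrices
$0\preceq M_y(z)\preceq I$, indexed by the seed $y$ and the output $z$. Its
\emph{error function} is
\[
 A(x)=\E_y\bigl(M_y(F(x,y))-\E M_y\bigr).
\]
This is Hermitian, with $\norm{A(x)}\le1$. The trace distance in the definition
of a strong extractor is the maximum of $\ev A$ over all tests. For a weak
extractor, the maximum is over tests that do not depend on $y$.

We call $F$ \emph{$(a,\eta)$-good} if $\ev A\le\eta$ for all tests and all
sources of deficiency at most $a$. This means exactly that $F$ is a strong
quantum-proof $(n-a,\eta)$ extractor. Goodness is preserved if we truncate the
output, or add source or seed bits that $F$ ignores.

\begin{lemma}[Collision bound]\label{lem:collision}
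For a source of deficiency at most $a$ and any matrix function $g$,
\[
 |\ev g|^2\le2^a\norm{\E\,g\otimes\bar g}.
\]
\end{lemma}
\begin{proof}
Let $\omega=\sum_x\rho_x$ and $r_x=2^n\omega^{-1/4}\rho_x\omega^{-1/4}$, with
inverses taken on the support of $\omega$. The function
$Q(x)=2^n\omega^{-1/2}\rho_x\omega^{-1/2}$ has $\E Q\preceq I$. Hence,
by~\eqref{eq:def},
\begin{equation}\label{eq:r}
 \E_x\norm{r_x}_2^2=\ev Q\le2^a,\qquad
 \ev g=\E_x\Tr\bigl(r_x\,\omega^{1/4}g(x)\omega^{1/4}\bigr).
\end{equation}
Cauchy--Schwarz gives
$|\ev g|^2\le2^a\Tr\bigl(\omega^{1/2}\,\E[g\,\omega^{1/2}g^*]\bigr)$. In the
Frobenius inner product, $\omega^{1/2}$ is a unit vector and the linear map
$V\mapsto\E[gVg^*]$ has matrix $\E\,g\otimes\bar g$. So the trace is at most
$\norm{\E\,g\otimes\bar g}$.
\end{proof}

\section{Doubling the Entropy Deficiency}
\subsection{Mixing maps}
\begin{definition}
A map $C:\bits^{n'}\times\bits^h\to\bits^n$ is \emph{$\lambda$-mixing} if
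\[
 \bigl\lVert\E_x\,f(C(x,i))\,g(C(x,j))-(\E f)(\E g)\bigr\rVert\le\lambda
\]
for all seeds $i\ne j$ and all matrix functions $f,g$ whose values have norm at
most one.
\end{definition}

For example, the \emph{line map} $((x_0,x_1),i)\mapsto x_0+ix_1$ over $\F_{2^n}$,
with $h\le n$, has uniform and pairwise independent outputs. It is therefore
$0$-mixing, with $n'=2n$. An expander makes $n'-n$ much smaller.

\begin{lemma}\label{lem:mixing}
For even $n\ge2$ and integers $b\ge h\ge1$, there is an explicit $2^{-b}$-mixing
map $\bits^{n+18b}\times\bits^h\to\bits^n$.
\end{lemma}
\begin{proof}
\emph{Construction.} We use the Margulis--Gabber--Galil graph
(\cite{GG81}; see~\cite[Theorem~8.2]{HLW06}). For every $q$, this is an
$8$-regular graph on $\mathbb Z_q^2$ whose neighbors are given by eight fixed
affine maps. Its averaging operator $T$ has norm at most $\theta=5\sqrt2/8$ on
functions of mean zero. Note that $\theta^6<1/2$.

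Take $q=2^{n/2}$, and label the walks of length $3b$ by elements of
$\F_{2^{9b}}$. For $x=(w,e_0,e_1)$, let $C(x,i)$ be the endpoint of the walk from
$w$ with label $e_0+ie_1$.

\emph{Correctness.} For $i\ne j$, the two labels are independent and uniform. The
matrix to be bounded is therefore
$\E_w\,(T^{3b}f_0)(w)\,(T^{3b}g_0)(w)$, where $f_0=f-\E f$ and $g_0=g-\E g$.
For unit vectors $u,v$, the vector-valued functions $f_0^*u$ and $g_0v$ have mean
zero and $L^2$ norm at most one. By Cauchy--Schwarz, the inner product of
$T^{3b}f_0^*u$ and $T^{3b}g_0v$ is at most $\theta^{6b}\le2^{-b}$ in absolute
value.
\end{proof}

\subsection{An operator version of the bad set}
\begin{lemma}\label{lem:bad}
Let $A$ be an error function of an $(a,\eta)$-good map, and let $0<\gamma\le1/2$.
There is a matrix function $P$ with
\[
 0\preceq P\preceq I,\qquad\norm{\E P}\le2^{-a},\qquad
 A\preceq(\eta+2\gamma)I+P/\gamma.
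\]
\end{lemma}
\begin{proof}
\emph{Separation.} Let $\mathcal Q$ be the compact convex set of functions
$Q\succeq0$ with $\norm{\E Q}\le2^{-a}$. We claim that $A\preceq\eta I+Q$ for
some $Q\in\mathcal Q$. If not, $A$ lies outside the closed convex set
$\{\eta I+Q-R:Q\in\mathcal Q,\ R\succeq0\}$. A separating hyperplane then gives
Hermitian matrices $\rho_x$, not all zero, with
\[
 \ev{\eta I+Q-R}<\ev A\qquad\text{for all }Q\in\mathcal Q,\ R\succeq0.
\]
Since $R$ can be arbitrarily large, every $\rho_x$ is positive semidefinite.
Normalize the $\rho_x$ to form a source. Then $\eta+\ev Q<\ev A\le1$ for all
$Q\in\mathcal Q$. By~\eqref{eq:def}, this source has deficiency at most $a$. But
$Q=0$ gives $\ev A>\eta$, which is a contradiction.

\emph{Truncation.} Let $\phi(s)=s/(1+\gamma s)=\gamma^{-1}(1-(1+\gamma s)^{-1})$.
Inversion reverses the order of positive definite matrices, so
$\phi(A)\preceq\phi(\eta I+Q)$. We also have $\phi(s)\ge s-2\gamma$ for
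$|s|\le1$, and $\phi(\eta+s)\le\eta+\phi(s)$ for $s\ge0$. Thus
\[
 A-2\gamma I\preceq\phi(A)\preceq\eta I+\phi(Q).
\]
Take $P=\gamma\phi(Q)$, which satisfies $0\preceq P\preceq I$ and $P\preceq Q$.
\end{proof}

\subsection{The doubling lemma}
\begin{lemma}[Doubling]\label{lem:double}
Let $F$ be $(a,\eta)$-good with source length $n$. Let
$C:\bits^{n'}\times\bits^h\to\bits^n$ be $2^{-2a}$-mixing, with $h\ge4$, and put
$\gamma=2^{-h/4}$. Then
\[
 F'(x,(i,y))=F(C(x,i),y)
\]
is $(2a-3h,\ \eta+4\gamma)$-good.
\end{lemma}
\begin{proof}
Fix a test for $F'$ and a source of deficiency at most $2a-3h$. The error
function has the form $A'(x)=\E_iA_i(C(x,i))$, where each $A_i$ is an error
function of $F$. Take $P_i$ from Lemma~\ref{lem:bad} applied to $A_i$. Put
$p_i(x)=P_i(C(x,i))$ and $S=\E_ip_i$. Then
\begin{equation}\label{eq:reduce}
 \ev{A'}\le\eta+2\gamma+\ev S/\gamma.
\end{equation}
Since $0\preceq P_i\otimes\bar P_i\preceq P_i\otimes I$, we have
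$\norm{\E\,P_i\otimes\bar P_i}\le2^{-a}$. For $i\ne j$, Lemma~\ref{lem:collision}
and the mixing property give
\[
 |\ev{p_ip_j}|^2
 \le2^{2a-3h}\bigl\lVert\E\,(p_i\otimes\bar p_i)(p_j\otimes\bar p_j)\bigr\rVert
 \le2^{2a-3h}\bigl(2^{-2a}+2^{-2a}\bigr)\le2^{-2h}.
\]
The pairs with $i=j$ have probability $2^{-h}$, so
\[
 \ev S^2\le\ev{S^2}=\E_{i,j}\ev{p_ip_j}\le2^{-h}+2^{-h}=2\gamma^4.
\]
By~\eqref{eq:reduce}, $\ev{A'}\le\eta+(2+\sqrt2)\gamma$.
\end{proof}

\section{Extraction with Small Output Loss}
\subsection{Subsampling the seeds}
The next lemma and its moment calculation come from~\cite{CW26},
following~\cite{BR94,XZ25}.

\begin{lemma}[Subsampling]\label{lem:sub}
Let $F$ be $(a,\eta)$-good, with $a\ge0$, source length $n$ and seed length
$d_0$. For integers $\ell,d\ge1$, there is a map $F'$ with source length
$n+2\ell\max\{d_0,d\}$, seed length $d$ and the same output length that is
\[
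 \bigl(a,\ \eta+2^{a/(2\ell)}\sqrt{3\ell/2^d}\bigr)\text{-good}.
\]
It is computed by one polynomial evaluation and one call to $F$.
\end{lemma}
\begin{proof}
\emph{Construction.} Let $w=\max\{d_0,d\}$. Read the new source bits as a
polynomial $p$ of degree less than $2\ell$ over $\F_{2^w}$. Let $y_j$ be the first
$d_0$ bits of $p(j)$, and set $F'((x,p),j)=F(x,y_j)$. For uniform $p$, the $y_j$
are uniform and $2\ell$-wise independent.

\emph{Correctness.} Put $t=2^d$. We may assume $\ell\le t$, as otherwise the
stated error exceeds one. The error function of a test $(M_j)$ is
$A(x)+V(x,p)$. Here $A$ is the error function of $F$ for the seed-independent
test $\E_jM_j$, and
\[
 V=\E_jV_j,\qquad V_j=M_j(F(x,y_j))-\E_yM_j(F(x,y)).
\]
Discarding $p$ does not increase the deficiency, so $\ev A\le\eta$.

For fixed $x$ and uniform $p$, the $V_j$ are Hermitian and $2\ell$-wise
independent, with mean zero and norm at most one. A product
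$V_{j_1}\cdots V_{j_{2\ell}}$ therefore has mean zero if some index occurs
exactly once. Every other product uses at most $\ell$ distinct indices, and there
are at most $\binom t\ell\ell^{2\ell}\le(3t\ell)^\ell$ of these. Hence
$\norm{\E V^{2\ell}}\le(3\ell/t)^\ell$. By~\eqref{eq:def},
\[
 \ev V^{2\ell}\le\ev{V^{2\ell}}\le2^a(3\ell/t)^\ell.\qedhere
\]
\end{proof}

\subsection{The recursion}
\begin{lemma}\label{lem:rec}
For all $m\ge1$, $a\ge2$ and $0<\eta\le1/2$, there is an explicit $(a,\eta)$-good
map with output length $m$, seed length $O(\log(a/\eta))$ and source length
$m+O(a+\log(1/\eta))$.
\end{lemma}
\begin{proof}
We may assume that $m$ is even, by dropping one output bit at the end. Put
\[
 h=\lceil4\log(5a/\eta)\rceil,\qquad\gamma=2^{-h/4},\qquad
 \ell_j=2^j+3,\qquad a_j=\ell_jh.
\]
Let $J\ge0$ be the least integer with $2^Jh\ge a$. Then $2^J\le a$ and
$2^Jh\le2a+h$. For $0\le j\le J$, we build an $(a_j,(5j+1)\gamma)$-good map $F_j$
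with seed length $5h$, output length $m$ and even source length $n_j$.

\emph{Base case.} Let $F_0$ be the $2^{-5h}$-mixing map of
Lemma~\ref{lem:mixing} with seed length $5h$, so $n_0=m+90h$. An error function
of $F_0$ is $A(x)=\E_if_i(F_0(x,i))$, where $\E f_i=0$ and $\norm{f_i(z)}\le1$.
Expand $\E\,A\otimes\bar A$ as an average over pairs of seeds $(i,i')$. The pairs
with $i=i'$ have probability $2^{-5h}$. Every other term has norm at most
$2^{-5h}$, by mixing for $f_i\otimes I$ and $I\otimes\bar f_{i'}$. At deficiency
$a_0=4h$, Lemma~\ref{lem:collision} gives
$\ev A^2\le2^{4h}\cdot2\cdot2^{-5h}\le\gamma^2$.

\emph{Inductive step.} Apply Lemma~\ref{lem:double} to $F_j$, using the mixing map
with $b=2a_j$ and seed length $h$. This adds $36a_j$ source bits and error
$4\gamma$. The seed length becomes $6h$, and the tolerated deficiency becomes
$2a_j-3h=a_{j+1}$.

Now apply Lemma~\ref{lem:sub} with $\ell=\ell_{j+1}$ and $d=5h$ to obtain
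$F_{j+1}$. This adds $12a_{j+1}$ source bits. Since $3\ell_{j+1}\le12a\le2^h$, the
added error is $2^{h/2}\sqrt{3\ell_{j+1}2^{-5h}}\le\gamma$.

\emph{Parameters.} The map $F_J$ tolerates deficiency $a_J\ge a$ with error
$(5J+1)\gamma\le5a\gamma\le\eta$. Its source length satisfies
\[
 n_J\le m+90h+48\sum_{j=1}^Ja_j=m+O(2^Jh)=m+O(a+\log(1/\eta)).
\]
Evaluating $F_{j+1}$ takes one polynomial evaluation, one expander walk and one
call to $F_j$. Hence $F_J$ is explicit.
\end{proof}

\subsection{The final seed length}
\begin{lemma}\label{lem:final}
Fix $\alpha>0$. For all $m\ge1$, $a\ge2$ and $0<\eta\le1/2$, there is an explicit
$(a,\eta)$-good map with output length $m$, source length
$m+O_\alpha(a+\log(1/\eta))$, and seed length $d$ satisfying
\[
 2^d=O_\alpha\Bigl(\Bigl(1+\frac a{\log(a/\eta)}\Bigr)a^\alpha\eta^{-2-\alpha}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\kappa=\log(a/\eta)$ and $\ell=\lceil a/(\alpha\kappa)\rceil$, so that
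$2^{a/\ell}\le(a/\eta)^\alpha$. Let $2^d$ be the least power of two that is at
least $12\ell\eta^{-2}(a/\eta)^\alpha$. Take the map of Lemma~\ref{lem:rec} with
error $\eta/2$ and apply Lemma~\ref{lem:sub}. The added error is at most
$\eta/2$. Both seed lengths are $O_\alpha(\kappa)$, so the source grows by
$O_\alpha(\ell\kappa)=O_\alpha(a+\kappa)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
Replace $a$ by $\max\{2,a\}$, which changes only the constants. Let
$s=O_\alpha(a+\log(1/\eta))$ be an integer bounding the excess of source length
over output length in Lemma~\ref{lem:final}, for all $m$. If $n\le s$, output the
empty string. Otherwise use that lemma with $m=n-s$, ignoring any spare source
bits. It gives $2^d=O_\alpha(a^{1+\alpha}\eta^{-2-\alpha})$, as required.
\end{proof}

\section{Strong Matrix Samplers}
For completeness, we include the correspondence of Cheng and Wu~\cite{CW26} with
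their argument. We need only its first part. Call a source
\emph{$(a,D)$-bounded} if $\dim E\le D$ and $\Tr\rho_x\le2^{a-n}$ for every $x$.

\begin{lemma}[\cite{CW26}]\label{lem:corr}
Let $F:\bits^n\times[t]\to\bits^m$.
\begin{enumerate}
\item If $F$ is a strong extractor with error $\eps/2$ for
$(\log(1/\delta),2D)$-bounded sources, then it is a strong $D$-dimensional
$(\delta,\eps)$ matrix sampler.
\item If $F$ is such a sampler, then it is a strong extractor with error
$\eps/2+2^a\delta$ for $(a,D)$-bounded sources.
\end{enumerate}
The same statements relate weak extractors and ordinary samplers.
\end{lemma}
\begin{proof}
For (1), given $f_1,\dots,f_t$, use the test
$M_i=\frac12\bigl(\begin{smallmatrix}I&f_i\\f_i^*&I\end{smallmatrix}\bigr)$. The
top eigenvalue of its error function $A(x)$ is half the norm of the sampling
error at $x$. Let $v_x$ be a unit eigenvector for it. Suppose that the set
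$\mathcal B$ on which the sampler fails has more than $\delta2^n$ elements. Put
$\rho_x=v_xv_x^*/|\mathcal B|$ on $\mathcal B$ and $\rho_x=0$ elsewhere. This
source is $(\log(1/\delta),2D)$-bounded and has $\ev A>\eps/2$, a contradiction.

For (2), given a test, apply the sampler to $f_i=2M_i-I$, padded with zeros to
dimension $D$. Then $\norm{A(x)}\le\eps/2$ outside a set of at most $\delta2^n$
strings. That set has probability at most $2^a\delta$, and $\norm{A(x)}\le1$ on
it.

In both parts, $M_i$ is independent of $i$ exactly when $f_i$ is. This gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Take the map of Lemma~\ref{lem:final} with $a=\Lambda\ge2$ and $\eta=\eps/2$. A
$(\log(1/\delta),2D)$-bounded source has deficiency at most $\Lambda$, because
every $Q\succeq0$ satisfies
$\ev Q\le\delta^{-1}\E\Tr Q\le(2D/\delta)\norm{\E Q}$. By Lemma~\ref{lem:corr},
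the map is a strong $D$-dimensional $(\delta,\eps)$ matrix sampler.

Since $\delta\le\eps$, we have $\log(1/\eta)\le\Lambda$, and so
$r=m+O_\alpha(\Lambda)$. We also have $\log(a/\eta)\le2\Lambda$, and so
$1+a/\log(a/\eta)\le3\Lambda/\log(\Lambda/\eps)$. This gives the stated bound on
$t=2^d$.
\end{proof}

\section{Extraction at Constant Entropy Rate}\label{sec:rate}
We prove Theorem~\ref{thm:rate} by block
extraction~\cite{NZ96,SZ99,Zuc97}, producing the blocks with a condenser as
in~\cite{Guo13}. The three stages are those of~\cite{CW26}: obtain a long output,
obtain a short seed, and combine the two. Lemma~\ref{lem:double}, applied to the
line map, replaces both weak designs and entropy sampling.

Put $h=\lceil4\log(n/\eta)\rceil$ and $\gamma=2^{-h/4}\le\eta/n$. Let $N$ be the
least power of two with $Nh\ge n$, and let $L=2^c$ be the least power of two with
$L\ge6/\mu$. Choosing $c_\mu$ small makes $N$ as large as we wish in terms of
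$\mu$. It also ensures $Nh\le2n\le2^h$ and $N\le n$. After padding with zeros,
the source has length $Nh$ and conditional min-entropy at least $3Nh/L$.

We measure lengths in units of $h$. An extractor has \emph{type $[B,k,d,m]$} if
it is strong and quantum-proof, with source length $Bh$, entropy threshold $kh$,
seed length $dh$ and output length $mh$. Here $B\le N$ is always a power of two.
We may increase $k$ or $d$ freely.

\subsection{Hashing and composition}
The first lemma is the short-seed leftover hash lemma of~\cite{TSSR11}.

\begin{lemma}\label{lem:hash}
For each integer $s\ge4$, there is an explicit extractor of type $[B,2s,3s,s]$
with error $\gamma$.
\end{lemma}
\begin{proof}
\emph{Construction.} Read the bits of $x$ as the coefficients of a polynomial
$p_x$ over $\F_{2^{(s+2)h}}$. The seed is a pair $y=(u,v)$ of field elements,
which takes at most $3sh$ bits. Let $F(x,y)$ be the first $sh$ bits of
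$v\,p_x(u)$. Since $\deg p_x<Bh\le2^h$, two distinct inputs collide with
probability at most $2^{-sh}+\xi$, where $\xi=2^{-(s+1)h}$.

\emph{Correctness.} Use the notation of~\eqref{eq:r}, and put
$R_{y,z}=\E_x(\mathbf 1[F(x,y)=z]-2^{-sh})\,r_x$. Every test has
$\norm{\omega^{1/4}M_y(z)\omega^{1/4}}_2\le1$, so
$\ev A\le\E_y\sum_z\norm{R_{y,z}}_2$. By Cauchy--Schwarz,
\[
 \ev A^2\le2^{sh}\,\E_y\sum_z\norm{R_{y,z}}_2^2
 =2^{sh}\,\E_{x,x'}\Bigl(\Pr_y[F(x,y)=F(x',y)]-2^{-sh}\Bigr)\Tr(r_xr_{x'}).
\]
The traces $\Tr(r_xr_{x'})$ are nonnegative and have mean $\Tr\omega=1$. So the
pairs $x\ne x'$ contribute at most $\xi$ to the last average. By~\eqref{eq:r},
the pairs $x=x'$ contribute at most $2^{-2sh}$. Hence
$\ev A^2\le2\cdot2^{-h}\le\gamma^2$.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $B=2^jB'$ and $k\le B$. Suppose that $G$ has type $[B,\,k-B',\,d,\,m]$ and
error $\eta_G$, and that $H$ has type $[B',\,kB'/B-3,\,d+m,\,m']$ and error
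$\eta_H$. Then there is an extractor of type $[B,\,k,\,d+j,\,m+m']$ with error
$\eta_G+\eta_H+4j\gamma$. It calls each of $G$ and $H$ once.
\end{lemma}
\begin{proof}
\emph{Construction.} Let $C(x,u)$ apply $j$ line maps in succession, each with
its own $h$-bit seed. This shortens $x$ from $Bh$ bits to $B'h$ bits. On seed
$(u,y)$, output
\[
 \bigl(G(x,y),\ H(C(x,u),(y,G(x,y)))\bigr).
\]

\emph{Correctness.} In units of $h$, the map $H$ tolerates deficiency
$3+2^{-j}(B-k)$. Each application of Lemma~\ref{lem:double} doubles the excess
over $3$. Thus $H(C(x,u),y')$, with seed $(u,y')$, is a strong extractor for
entropy $kh$ with error $\eta_H+4j\gamma$.

Now fix $u$. Revealing $C(X,u)$ multiplies the guessing probability by at most
$2^{B'h}$, since this string could have been guessed at random. Hence $G(X,Y)$ is
$\eta_G$-close to an independent uniform string $U$, jointly with $Y$, $C(X,u)$
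and $E$. Average over $u$. Trace distance does not increase under processing, so
replacing both occurrences of $G(X,Y)$ by $U$ costs at most $\eta_G$. After the
replacement, the previous paragraph applies with $y'=(Y,U)$.
\end{proof}

\subsection{Combining the blocks}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{A long output.} Let $B=N/L$. We maintain an extractor $G$ of type
$[B,\,B/L+8Lm,\,d,\,m]$, starting from Lemma~\ref{lem:hash} with $m=s=12$. While
$m\le B/(16L^2)$, put
\[
 s=\lfloor m/3\rfloor\ge m/4,\qquad k=B/L+8L(m+s)\le2B/L,
\]
and let $B'$ be the power of two in $[Lm,2Lm)$. Apply Lemma~\ref{lem:compose} to
$G$ and the hash $H$ of type $[B',2s,3s,s]$. Its hypotheses hold because
\[
 k-B'\ge B/L+8Lm,\qquad kB'/B-3\ge m-3\ge2s,\qquad3s\le m.
\]
This replaces $m$ by $m+s$ and adds at most $\log N$ to $d$. After $O(\log N)$
steps, we have an extractor $H^*$ of type $[N/L,\,2N/L^2,\,d_0,\,m^*]$ with
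$d_0=O(\log^2N)$ and $m^*\ge N/(16L^3)$. By padding the seed, we may assume
$d_0\ge2(c+3)$.

\emph{A short seed.} Next we maintain an extractor $H$ of type
$[B,\,2B/L-6,\,d,\,m]$ with $d\le B$. We start with the empty output and
$d=4d_0$, and choose the initial $B$ below. While $d\ge8(c+3)$, put
$s=\lceil d/4\rceil$. Apply Lemma~\ref{lem:compose}, with $k=2B-6$, to the hash
$G$ of type $[LB,2s,3s,s]$ and to $H$. Since $B\ge d\ge24$, its hypotheses hold:
\[
 2s\le k-B,\qquad k/L-3\ge2B/L-6,\qquad d\le4s.
\]
The result has type $[LB,\,2B-6,\,3s+c,\,m+s]$. This has the required form with
$LB$ in place of $B$, and $3s+c\le7d/8$.

The number of steps is $T=O(\log\log N)$, and it depends only on $d_0$ and $c$.
Choose the initial length $B=N/L^T$. Since $L^T$ is polylogarithmic in $N$, we
have $B\ge4d_0$ for large $N$. The first step already outputs $d_0$ units. So we
end with an extractor $G^*$ of type $[N,\,2N/L,\,8(c+3),\,m]$ with $m\ge d_0$.

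\emph{The final extractor.} Apply Lemma~\ref{lem:compose} to $G^*$ and $H^*$ with
$k=3N/L$. This is allowed because $k-N/L=2N/L$, and $k/L-3\ge2N/L^2$ for large
$N$. The seed has $O_\mu(h)$ bits, and the output has at least
$Nh/(16L^3)=\Omega_\mu(n)$ bits.

The whole construction evaluates $O_\mu(\log^2N)$ hashes and line maps, so it is
explicit. Each of these adds at most $4\gamma$ to the error. For large $N$, the
total error is at most $N\gamma\le\eta$.
\end{proof}

\begin{thebibliography}{GKKRW08}\small
\bibitem[AW02]{AW02} R. Ahlswede and A. Winter. Strong converse for
identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48, 2002.
\bibitem[BFS17]{BFS17} M. Berta, O. Fawzi and V. B. Scholz. Quantum-proof
randomness extractors via operator space theory. \emph{IEEE Trans. Inform.
Theory} 63, 2017. arXiv:1409.3563.
\bibitem[BR94]{BR94} M. Bellare and J. Rompel. Randomness-efficient oblivious
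sampling. \emph{FOCS}, 1994.
\bibitem[CCVW16]{CCVW16} K.-M. Chung, G. Cohen, T. Vidick and X. Wu.
Quantum-proof extractors: optimal up to constant factors. arXiv:1605.04194, 2016.
Withdrawn.
\bibitem[CW26]{CW26} K. Cheng and R. Wu. Matrix samplers and quantum-proof
extractors: their correspondence and almost-optimal constructions.
arXiv:2610.37122, 2026.
\bibitem[DPVR12]{DPVR12} A. De, C. Portmann, T. Vidick and R. Renner. Trevisan's
extractor in the presence of quantum side information. \emph{SIAM J. Comput.} 41,
2012.
\bibitem[DR09]{DR09} N. Datta and R. Renner. Smooth entropies and the quantum
information spectrum. \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem[GG81]{GG81} O. Gabber and Z. Galil. Explicit constructions of
linear-sized superconcentrators. \emph{J. Comput. System Sci.} 22, 1981.
\bibitem[GKKRW08]{GKKRW08} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de
Wolf. Exponential separation for one-way quantum communication complexity, with
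applications to cryptography. \emph{SIAM J. Comput.} 38, 2008.
\bibitem[GLSS18]{GLSS18} A. Garg, Y. T. Lee, Z. Song and N. Srivastava. A matrix
expander Chernoff bound. \emph{STOC}, 2018.
\bibitem[Guo13]{Guo13} Z. Guo. Randomness-efficient curve samplers.
\emph{RANDOM}, 2013. arXiv:1309.1089.
\bibitem[GW97]{GW97} O. Goldreich and A. Wigderson. Tiny families of functions
with random properties: a quality-size trade-off for hashing. \emph{Random
Structures Algorithms} 11, 1997.
\bibitem[HLW06]{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and
their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem[KR11]{KR11} R. K\"onig and R. Renner. Sampling of min-entropy relative
to quantum knowledge. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem[NZ96]{NZ96} N. Nisan and D. Zuckerman. Randomness is linear in space.
\emph{J. Comput. System Sci.} 52, 1996.
\bibitem[Pis96]{Pis96} G. Pisier. The operator Hilbert space $OH$, complex
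interpolation and tensor norms. \emph{Mem. Amer. Math. Soc.} 122, 1996.
\bibitem[Ren05]{Ren05} R. Renner. \emph{Security of Quantum Key Distribution}.
PhD thesis, ETH Z\"urich, 2005.
\bibitem[RRV99]{RRV99} R. Raz, O. Reingold and S. Vadhan. Error reduction for
extractors. \emph{FOCS}, 1999.
\bibitem[RRV02]{RRV02} R. Raz, O. Reingold and S. Vadhan. Extracting all the
randomness and reducing the error in Trevisan's extractors. \emph{J. Comput.
System Sci.} 65, 2002.
\bibitem[Sho90]{Sho90} V. Shoup. New algorithms for finding irreducible
polynomials over finite fields. \emph{Math. Comp.} 54, 1990.
\bibitem[SZ99]{SZ99} A. Srinivasan and D. Zuckerman. Computing with very weak
random sources. \emph{SIAM J. Comput.} 28, 1999.
\bibitem[TSSR11]{TSSR11} M. Tomamichel, C. Schaffner, A. Smith and R. Renner.
Leftover hashing against quantum side information. \emph{IEEE Trans. Inform.
Theory} 57, 2011.
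\bibitem[XZ25]{XZ25} Z. Xun and D. Zuckerman. Near-optimal averaging samplers and
matrix samplers. \emph{CCC}, 2025. arXiv:2411.10870.
\bibitem[Zuc97]{Zuc97} D. Zuckerman. Randomness-optimal oblivious sampling.
\emph{Random Structures Algorithms} 11, 1997.
\end{thebibliography}
\end{document}
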